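\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\tp}{{\mathsf T}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\La}{La}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\title{A dichotomy theorem for $P$-free families of subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
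Let $P$ be a finite poset, and let $\La_q(n,P)$ be the largest size of a family of
subspaces of $\F_q^n$ that contains no copy of $P$. A conjecture formulated by Gerbner
states that a union of middle levels is always asymptotically optimal. We disprove it
for every prime power $q$, with posets of every height at least two. We also determine
exactly which posets of height two satisfy it. If $P$ fits into two consecutive levels,
then the conjecture holds for $P$ if and only if $P$ has a copy consisting of
complements of two fixed subspaces $Y<Y'$ with $\dim Y'/Y=1$. For example, it fails for
the six-element crown over $\F_2$, and it holds for every other pair of a crown and a
field. The upper bound comes from applying the density Hales--Jewett theorem to families
of linear maps.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about families of subspaces of a finite vector space in which a given
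pattern of inclusions is forbidden. We show that the middle levels of the subspace
lattice need not be asymptotically optimal, and for patterns of height two we find a
necessary and sufficient condition for them to be so. The condition is that the pattern
can be realized by graphs of linear maps in a single coordinate system.

Fix a prime power $q$ and write $V_n=\F_q^n$. The $k$-dimensional subspaces of $V_n$
form the $k$th level, whose size is the Gaussian binomial coefficient $\qbinom nk$.
By the $e$ middle levels we mean the levels $\lfloor(n-e)/2\rfloor+i$ for $1\le i\le e$.
These are $e$ largest levels, and their total size is
\[
\Sigma_q(n,e):=\sum_{i=1}^e\qbinom{n}{\lfloor(n-e)/2\rfloor+i}.
\]

All posets are finite, and families of subspaces are ordered by inclusion. A poset $Q$
contains a poset $P$ if there is an injection $\phi:P\to Q$ such that $x<y$ implies
$\phi(x)<\phi(y)$. We call $\phi$ a copy of $P$ in $Q$. If there is no copy, then $Q$ is
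$P$-free. The height of $P$ is the largest number of elements in a chain, and a forbidden
poset is always assumed to have height at least two. Let $\La_q(n,P)$ be the largest size
of a $P$-free family of subspaces of $V_n$. The starting point of the subject is the
following analogue of the theorems of Sperner and Erd\H os (see \cite{Engel,Gerbner}).

\begin{theorem}\label{thm:chain}
If $P$ is a chain with $e+1$ elements and $n\ge e$, then $\La_q(n,P)=\Sigma_q(n,e)$.
\end{theorem}

For a general poset $P$, let $e_q(P)$ be the largest $e$ such that the $e$ middle levels
of $V_n$ are $P$-free for every $n$. Then $\La_q(n,P)\ge\Sigma_q(n,e_q(P))$. A copy of $P$
in any $e+1$ consecutive levels can be moved to the $e+1$ middle levels of a larger space
by adding a common direct summand to its members. Hence $e_q(P)\le e$ if and only if $P$
is contained in $e+1$ consecutive levels of some $V_n$. Gerbner formulated the following
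conjecture, in which $q$ and $P$ are fixed and $n\to\infty$.

\begin{conjecture}[{\cite[Conjecture~2]{Gerbner}}]\label{conj}
Every poset $P$ satisfies
\[
\La_q(n,P)=(1+o(1))\,\Sigma_q(n,e_q(P)).
\]
\end{conjecture}

This is the vector space version of a conjecture of Bukh \cite{Bukh} and Griggs and Lu
\cite{GL} on families of subsets of an $n$-element set. Let $\La(n,P)$ denote the largest
size of a $P$-free family of such subsets. Gerbner showed that upper bounds for sets carry
over to subspaces.

\begin{theorem}[\cite{Gerbner}]\label{thm:transfer}
Let $e$ be a positive integer. If $\La(n,P)\le(e+o(1))\binom n{\lfloor n/2\rfloor}$, then
$\La_q(n,P)\le(1+o(1))\,\Sigma_q(n,e)$.
\end{theorem}

The conjecture for sets was disproved by Ellis, Ivan, and Leader \cite{EIL}. This does not
decide Conjecture~\ref{conj}, because Theorem~\ref{thm:transfer} works in one direction
only. Our first result is that Conjecture~\ref{conj} fails over every finite field and for
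every value of $e_q(P)$. In fact, almost all of one further level can be added.

\begin{theorem}\label{thm:false}
Let $e\ge1$ and $m\ge e+2$, and let $P_{m,e}$ be the poset of all subspaces of $\F_q^m$ of
dimensions $1,\ldots,e+1$. Then $e_q(P_{m,e})=e$, and for all $n\ge e+2$,
\[
\La_q(n,P_{m,e})\ge\Sigma_q(n,e)+(1-q^{1-m})\bigl(\Sigma_q(n,e+1)-\Sigma_q(n,e)\bigr).
\]
In particular, $\liminf_{n\to\infty}\La_q(n,P_{m,e})/\Sigma_q(n,e)>1$.
\end{theorem}

So the question becomes which posets satisfy the conjecture. Let $V$ be a
finite-dimensional vector space over $\F_q$. For a subspace $Y\le V$ and a vector
$z\in V\setminus Y$, let
\[
\cO(Y,z):=\{X\le V:X\oplus\langle z\rangle\oplus Y=V\}\cup\{C\le V:C\oplus Y=V\}.
\]
This family lies in two consecutive levels. We call a poset \emph{$q$-affine} if it is
contained in $\cO(Y,z)$ for some $V$, $Y$, and $z$.

The same notion can be described by matrices. For $k,l\ge0$, let $H_{k,l}$ be the poset
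with lower elements $(a,M)\in\F_q^k\times\F_q^{l\times k}$ and, disjoint from these, upper
elements $(u,N)\in\F_q^l\times\F_q^{l\times k}$, whose only relations are
\begin{equation}\label{eq:H}
(a,M)<(u,N)\quad\Longleftrightarrow\quad M-N=ua^\tp.
\end{equation}
(Vectors are columns.) A poset is $q$-affine if and only if it is contained in some
$H_{k,l}$, and for given $P$ and $q$ this can be decided by a finite search; see
Lemmas~\ref{lem:chart} and~\ref{lem:union}. Put
\[
\gamma_q:=\prod_{i=1}^\infty(1-q^{-i}),\qquad c_q:=(1-q^{-1})\gamma_q.
\]
Then $c_q\ge c_2>0.144$, and $c_q\to1$ as $q\to\infty$. We can now state the main theorem,
which settles Conjecture~\ref{conj} for every poset of height two and every $q$.

\begin{theorem}\label{thm:main}
Let $P$ be a poset of height two. Then $e_q(P)\in\{1,2\}$, and the following hold.
\begin{enumerate}
\item[\rm(i)] If $P$ is $q$-affine, then $e_q(P)=1$ and
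$\La_q(n,P)=(1+o(1))\,\Sigma_q(n,1)$.
\item[\rm(ii)] If $P$ is not $q$-affine, then $\La_q(n,P)\ge(1+c_q)\,\Sigma_q(n,1)$ for
every odd $n$.
\item[\rm(iii)] In both cases, $\La_q(n,P)\le(1+o(1))\,\Sigma_q(n,2)$.
\end{enumerate}
Consequently, Conjecture~\ref{conj} holds for $P$ if and only if $P$ is $q$-affine or
$e_q(P)=2$.
\end{theorem}

Thus, for a poset of height two, $\limsup_{n\to\infty}\La_q(n,P)/\Sigma_q(n,1)$ either
equals $1$ or lies in $[1+c_q,2]$. By Theorem~\ref{thm:false}, it can be arbitrarily close
to $2$ even when $e_q(P)=1$.

To illustrate the criterion, let $G$ be a simple graph with at least one edge. Its
incidence poset $I(G)$ consists of the vertices and the edges of $G$, with each edge placed
above its two ends. The incidence poset of a cycle of length $t\ge3$ is the crown $O_{2t}$.

\begin{theorem}\label{thm:graph}
For every such graph $G$ we have $e_q(I(G))=1$. Conjecture~\ref{conj}
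\begin{enumerate}
\item[\rm(i)] holds for $I(G)$ if $G$ has chromatic number at most $q$,
\item[\rm(ii)] fails for $I(G)$ if $G$ contains a complete graph on $q+1$ vertices,
\item[\rm(iii)] holds for the crown $O_{2t}$ if and only if $(q,t)\ne(2,3)$.
\end{enumerate}
\end{theorem}

We close the introduction with earlier work. Forbidden subposets in the subspace lattice
were studied by Sarkis, Shahriari, and their students \cite{SS}, who bounded diamond-free
families, and by Shahriari and Yu \cite{SY} and Xiao and Tompkins \cite{XT}, who obtained
exact results for forks and brooms, the butterfly, and related posets. Some positive cases
above were already available through Theorem~\ref{thm:transfer}. Part (iii) of
Theorem~\ref{thm:main} follows in this way from a bound of De Bonis and Katona \cite{DK};
we include a short direct proof. Likewise, Theorem~\ref{thm:graph} for bipartite graphs
follows from Griggs and Lu \cite{GL}, and for crowns with odd $t\ge7$ from Lu \cite{Lu}.

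For sets, Tompkins \cite{Tompkins} recently disproved the diamond conjecture, and Gerbner
and Patk\'os found a counterexample of height two (see the introduction of
\cite{Tompkins}). The idea of using nonvanishing determinants over a finite field to build
dense families that avoid a configuration is due to Ellis, Ivan, and Leader \cite{EIL}, and
both of our constructions use it. Grebennikov and Marciano \cite{GM} combined it with one
distinguished vector to obtain dense hexagon-free graphs between two levels of the
hypercube. The family $\cO(Y,z)$ for $q=2$ is the subspace counterpart of their graph, and
the proof of Theorem~\ref{thm:graph}(ii) extends their argument. In the other direction,
Theorems~\ref{thm:transfer} and~\ref{thm:main} show that a poset of height two with
$\La(n,P)=(1+o(1))\binom n{\lfloor n/2\rfloor}$ must be $q$-affine for every $q$.

We do not classify the posets of height at least three that satisfy
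Conjecture~\ref{conj}, and we do not determine the precise asymptotics of $\La_q(n,P)$ when
the conjecture fails.

\section{Outline and reductions}

The proofs are arranged as follows.
\begin{center}
Proposition~\ref{prop:density} $\Rightarrow$ Proposition~\ref{prop:pairs},\qquad
Propositions~\ref{prop:pairs} and~\ref{prop:large} $\Rightarrow$
Theorem~\ref{thm:main} $\Rightarrow$ Theorem~\ref{thm:graph}.
\end{center}
Proposition~\ref{prop:density} is a density theorem for the posets $H_{k,l}$. It implies
that a family avoiding a $q$-affine poset has few comparable pairs, which is part of
Proposition~\ref{prop:pairs}. Proposition~\ref{prop:large} supplies a large family that is
itself $q$-affine. This section contains the last two implications. The tools are collected
in Section~\ref{sec:prelim}. The three propositions are proved in
Section~\ref{sec:proofs}, together with Theorem~\ref{thm:false}, which does not depend on
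them.

\subsection{Reduction of Theorem~\ref{thm:graph} to Theorem~\ref{thm:main}}

\begin{proof}
Let $V$ have a basis $(b_v)$ indexed by the vertices of $G$. Send a vertex $v$ to
$\langle b_v\rangle$ and an edge $vw$ to $\langle b_v,b_w\rangle$. This is a copy of $I(G)$
in two consecutive levels, so $e_q(I(G))=1$. By Theorem~\ref{thm:main}, it remains to decide
in each case whether $I(G)$ is $q$-affine.

(i) Let $v\mapsto\lambda_v\in\F_q$ be a proper colouring, and define a linear map
$\pi:V\to\F_q^2$ by $\pi(b_v)=(1,\lambda_v)$. For every edge $vw$, it maps
$\langle b_v,b_w\rangle$ isomorphically onto $\F_q^2$. Let $Y=\ker\pi$, and choose $z$ with
$\pi(z)=(0,1)$. Then $\langle b_v,b_w\rangle\oplus Y=V$ for every edge $vw$, and
$\langle b_v\rangle\oplus\langle z\rangle\oplus Y=V$ for every vertex $v$. So our copy lies
in $\cO(Y,z)$.

(ii) Suppose that $\cO(Y,z)$, in some space $V$, contains $I(K_{q+1})$. The vertices go to
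complements $X_0,\ldots,X_q$ of $\langle z\rangle\oplus Y$, say of dimension $k$. The edges
go to distinct complements of $Y$, and these must be the spaces $X_i+X_j$. By
Lemma~\ref{lem:triangle}, every $X_i$ contains the $(k-1)$-dimensional space
$K=X_0\cap X_1$. The quotient $V/(K+Y)$ has dimension two. The images of
$X_0,\ldots,X_q,\langle z\rangle$ in it have dimension at most one, and any two of them span
it. This gives $q+2$ distinct one-dimensional subspaces of $\F_q^2$, which is impossible.

(iii) By (i) and (ii), only the case of $q=2$ and odd $t\ge5$ is left. We find a copy of
$O_{2t}$ in $H_{t,2}$. Let $b_1,\ldots,b_t$ be a basis of $\F_2^t$, let $f_1,f_2$ be a basis
of $\F_2^2$, and put
\[
R=\{1,\ldots,t\}\setminus\{1,3\},\qquad s=\sum_{i\in R}b_i,\qquad f=f_1+f_2.
\]
Set $(a_1,y_1)=(s,f_1)$, $(a_3,y_3)=(s,f_2)$, and $(a_i,y_i)=(b_i,f)$ for $i\in R$. Define
\[
u_j=\sum_{i\le j}y_i,\quad N_j=\sum_{i\le j}y_ia_i^\tp\quad(0\le j\le t),\qquad
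M_j=N_j+u_ja_j^\tp\quad(1\le j\le t).
\]
In characteristic two we also have $M_j=N_{j-1}+u_{j-1}a_j^\tp$. Hence $(a_j,M_j)$ lies
below both $(u_{j-1},N_{j-1})$ and $(u_j,N_j)$. Moreover,
\[
N_1=f_1s^\tp,\qquad N_2=f_1s^\tp+fb_2^\tp,\qquad
N_j=f\Bigl(\sum_{i>j}b_i\Bigr)^\tp\quad(3\le j\le t).
\]
So $N_t=0$, and $u_t=0$ because $|R|$ is odd. Thus the cycle closes.

Since $|R|\ge3$, the vector $s$ differs from every $b_i$. It follows that $N_2$ has rank
two, and that $N_1,\ldots,N_t$ are distinct. The only coincidence among $a_1,\ldots,a_t$ is
$a_1=a_3$. But $M_1=0$, while $u_3=0$ gives $M_3=N_3\ne0$. Therefore all $2t$ elements are
distinct.
\end{proof}

\subsection{Reduction of Theorem~\ref{thm:main} to Propositions~\ref{prop:pairs}
and~\ref{prop:large}}

A comparable pair of a poset is a pair $(x,y)$ with $x<y$. The upper bound rests on the
following statement.

\begin{proposition}\label{prop:density}
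For every $m\ge1$ and $0<\delta\le1$ there are $k$ and $l$ with the following property. If
$\cE$ consists of a proportion at least $\delta$ of the comparable pairs of $H_{k,l}$, then
there is a copy $\phi$ of $H_{m,m}$ in $H_{k,l}$ such that $(\phi(x),\phi(y))\in\cE$
whenever $x<y$.
\end{proposition}

Let $X_0<X_1<\cdots<X_n$ be a uniformly random maximal chain of subspaces of $V_n$. For a
family $\cF$ and $i<j$, put
\[
\rho_{ij}(\cF):=\Prob[X_i\in\cF\text{ and }X_j\in\cF].
\]

\begin{proposition}\label{prop:pairs}
Let $P$ have height two, and let $0<\delta\le1$. There is $n_0=n_0(q,P,\delta)$ such that
the following holds. If $\cF$ is a $P$-free family of subspaces of $V_n$ and
$n_0\le i<j\le n-n_0$, then $\rho_{ij}(\cF)<\delta$ in each of the cases
\begin{enumerate}
\item[\rm(a)] $j\ge i+2$,
\item[\rm(b)] $j=i+1$ and $P$ is $q$-affine.
\end{enumerate}
\end{proposition}

For the lower bound, one family works for all posets that are not $q$-affine.

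\begin{proposition}\label{prop:large}
For every odd $n$ there is a family of at least $(1+c_q)\,\Sigma_q(n,1)$ subspaces of $V_n$
which, as a poset, is $q$-affine.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Propositions~\ref{prop:pairs}
and~\ref{prop:large}]
A single level is $P$-free, so $e_q(P)\ge1$. Take a subspace $B$ of large dimension and
large codimension. Send the minimal elements of $P$ to distinct hyperplanes of $B$, and the
other elements to distinct subspaces in which $B$ is a hyperplane. This is a copy of $P$ in
three consecutive levels, so $e_q(P)\le2$. If $P$ is $q$-affine, then it has a copy in two
consecutive levels, and $e_q(P)=1$.

Every poset contained in a $q$-affine poset is $q$-affine. So if $P$ is not $q$-affine,
then the family in Proposition~\ref{prop:large} is $P$-free. This gives (ii).

We prove the upper bounds in (i) and (iii) together. Let $e=1$ in (i) and $e=2$ in (iii).
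Fix $0<\varepsilon<1$. By \eqref{eq:ratio} below, there is a positive integer $w$,
independent of $n$, such that the levels outside $W=\{i:|i-n/2|\le w\}$ have total size at
most $\varepsilon\Sigma_q(n,1)$. Put $\delta=\varepsilon/(2w+1)^2$, and let $n$ be so large
that $W\subset[n_0,n-n_0]$, with $n_0$ from Proposition~\ref{prop:pairs}.

Let $\cF$ be $P$-free, and let $\mu_i$ be the proportion of level $i$ that lies in $\cF$.
Consider the random set $J=\{i\in W:X_i\in\cF\}$, and let $Z$ be the number of pairs
$i,j\in J$ with $j-i\ge e$. If $J$ is nonempty, then its least element belongs to at least
$|J|-e$ such pairs. Hence $|J|\le e+Z$ always holds. Proposition~\ref{prop:pairs} gives
$\E Z\le|W|^2\delta\le\varepsilon$, and so
\[
\sum_{i\in W}\mu_i=\E|J|\le e+\varepsilon.
\]
Under this constraint and $0\le\mu_i\le1$, the sum $\sum_{i\in W}\mu_i\qbinom ni$ is
maximized by filling the largest levels first. Thus it is at most
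$\Sigma_q(n,e)+\varepsilon\Sigma_q(n,1)$, and $|\cF|\le(1+2\varepsilon)\Sigma_q(n,e)$. Since
$\varepsilon$ was arbitrary, (i) and (iii) follow.

Finally, Conjecture~\ref{conj} holds by (i) if $P$ is $q$-affine, and by (iii) if
$e_q(P)=2$. In the remaining case it fails by (ii).
\end{proof}

\section{Preliminaries}\label{sec:prelim}

\subsection{The sizes of the levels}

For $0\le i\le n$ we have
\[
\qbinom ni=q^{i(n-i)}\prod_{j=1}^i\frac{1-q^{-(n-i+j)}}{1-q^{-j}},
\]
and therefore
\begin{equation}\label{eq:size}
q^{i(n-i)}\le\qbinom ni\le\gamma_q^{-1}q^{i(n-i)}.
\end{equation}
Since $i(n-i)=n^2/4-(i-n/2)^2$, it follows that
\begin{equation}\label{eq:ratio}
\gamma_q\,q^{-(i-n/2)^2}\le\qbinom ni\Big/\Sigma_q(n,1)\le\gamma_q^{-1}q^{1/4-(i-n/2)^2}.
\end{equation}

\subsection{Complements as graphs of linear maps}

\begin{lemma}\label{lem:chart}
If $\dim Y=l$ and $\dim V=k+1+l$, then the poset $\cO(Y,z)$ is isomorphic to $H_{k,l}$. It
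has $q^{kl+k+l}$ comparable pairs, and every element belongs to one of them.
\end{lemma}

\begin{proof}
Choose coordinates $V=\F_q^k\oplus\F_q\oplus\F_q^l$ in which $z=(0,1,0)$ and $Y$ is the
last summand. The complements of $\langle z\rangle\oplus Y$ and of $Y$ are exactly the
graphs
\begin{align*}
X(a,M)&=\{(x,\,a^\tp x,\,Mx):x\in\F_q^k\},\\
C(u,N)&=\{(x,\,t,\,Nx+tu):x\in\F_q^k,\ t\in\F_q\},
\end{align*}
respectively, and the parameters are unique. We have $X(a,M)\le C(u,N)$ if and only if
$Mx=Nx+(a^\tp x)u$ for all $x$, which is \eqref{eq:H}. A comparable pair is determined by a
free choice of $(a,u,N)$, and equally by a free choice of $(a,u,M)$. This gives the last
assertion.
\end{proof}

\begin{lemma}\label{lem:union}
\leavevmode
\begin{enumerate}
\item[\rm(i)] If $k\le k'$ and $l\le l'$, then $H_{k',l'}$ contains $H_{k,l}$.
\item[\rm(ii)] A disjoint union of finitely many $q$-affine posets, with no relations between
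different parts, is $q$-affine.
\item[\rm(iii)] A connected $q$-affine poset with $p$ elements is contained in $H_{p,p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an $(l'-l)\times(k'-k)$ matrix $T$. Pad the vectors $a$ and $u$ with zeros, and replace
$M$ and $N$ by the block diagonal matrices $\operatorname{diag}(M,T)$ and
$\operatorname{diag}(N,T)$. This preserves \eqref{eq:H} and proves (i). Different matrices
$T$ give disjoint copies, so $H_{k',l'}$ contains any prescribed number of disjoint copies
of $H_{k,l}$ when $k'$ and $l'$ are large. Together with (i), this proves (ii).

For (iii), take a copy in some $H_{k,l}$. Let $A$ and $U$ be the spans of the vectors $a$
and of the vectors $u$ occurring in it. Both have dimension at most $p$. By connectivity and
\eqref{eq:H}, all matrices in the copy lie in one coset of the space $U\otimes A$ spanned by
the matrices $ua^\tp$ with $u\in U$ and $a\in A$. Subtract a representative of this coset
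from all the matrices, and choose bases of $A$ and $U$. We get a copy in
$H_{\dim A,\dim U}$, and (i) applies.
\end{proof}

\subsection{Triangles in two consecutive levels}

We need the following standard fact.

\begin{lemma}\label{lem:triangle}
Let $X_1,X_2,X_3$ be $k$-dimensional subspaces whose pairwise sums are three distinct
subspaces of dimension $k+1$. Then $X_1\cap X_2=X_1\cap X_3=X_2\cap X_3$.
\end{lemma}

\begin{proof}
All three intersections have dimension $k-1$. If $X_3\le X_1+X_2$, then $X_1+X_3=X_1+X_2$,
contrary to the assumption. So $X_3\cap(X_1+X_2)$ has dimension at most $k-1$. It contains
$X_1\cap X_3$ and $X_2\cap X_3$, so these two spaces coincide. They are then contained in
$X_1\cap X_2$, and equality follows from the dimensions.
\end{proof}

\subsection{The density Hales--Jewett theorem for matrices}

We use the multidimensional form of the density Hales--Jewett theorem of Furstenberg and
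Katznelson \cite{FK}; see also \cite{Polymath}.

\begin{theorem}[\cite{FK}]\label{thm:dhj}
Let $\Omega$ be a finite alphabet, let $m\ge1$, and let $\delta>0$. If $l$ is sufficiently
large and $S\subset\Omega^l$ satisfies $|S|\ge\delta|\Omega|^l$, then there are a word
$w\in\Omega^l$ and disjoint nonempty sets $I_1,\ldots,I_m\subset\{1,\ldots,l\}$ such that
$S$ contains every word that is constant on each $I_j$ and agrees with $w$ outside
$I_1\cup\cdots\cup I_m$.
\end{theorem}

\begin{lemma}\label{lem:matrix}
For all $r,m\ge1$ and $\delta>0$ there is $l=L(r,m,\delta)$ with the following property.
Every set $S\subset\F_q^{l\times r}$ of density at least $\delta$ contains
\[
\{T_0+DT:T\in\F_q^{m\times r}\}
\]
for some $T_0\in\F_q^{l\times r}$ and some $D\in\F_q^{l\times m}$ of rank $m$.
\end{lemma}

\begin{proof}
Regard the rows of a matrix as letters from $\Omega=\F_q^r$, and apply
Theorem~\ref{thm:dhj}. Let $T_0$ be the matrix $w$ with the rows in
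$I_1\cup\cdots\cup I_m$ replaced by zero, and let the $j$th column of $D$ be the indicator
vector of $I_j$.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:density}}

We use Lemma~\ref{lem:matrix} twice. First put $k=L(1,m,\delta/2)$, and then put
\[
\delta'=\delta\,2^{-q^k-1},\qquad l=L(k+1,m,\delta').
\]
Identify an upper element $(u,N)$ of $H_{k,l}$ with the $l\times(k+1)$ matrix whose first
column is $u$ and whose other columns form $N$. For each $a\in\F_q^k$ there is exactly one
lower element with first entry $a$ below $(u,N)$, namely $(a,N+ua^\tp)$. Let $S(u,N)$ be the
set of those $a$ for which this pair lies in $\cE$.

\begin{claim}\label{claim:common}
There is a set $S\subset\F_q^k$ of density at least $\delta/2$ such that
$\cT=\{(u,N):S(u,N)=S\}$ has density at least $\delta'$ in $\F_q^{l\times(k+1)}$.
\end{claim}

\begin{proof}
The average density of $S(u,N)$ is at least $\delta$. So $S(u,N)$ has density at least
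$\delta/2$ for a proportion at least $\delta/2$ of the upper elements. Since $\F_q^k$ has
$2^{q^k}$ subsets, the claim follows from the pigeonhole principle.
\end{proof}

By the choice of $k$, there are $a_0\in\F_q^k$ and $B\in\F_q^{k\times m}$ of rank $m$ such
that
\begin{equation}\label{eq:S}
a_0+Ba\in S\qquad\text{for all }a\in\F_q^m.
\end{equation}
By the choice of $l$, there are $(u_0,N_0)$ and $D\in\F_q^{l\times m}$ of rank $m$ such that
\begin{equation}\label{eq:T}
(u_0+Du,\ N_0+DT)\in\cT\qquad\text{for all }u\in\F_q^m,\ T\in\F_q^{m\times k}.
\end{equation}
Define $\phi$ on the lower and the upper elements of $H_{m,m}$, respectively, by
\begin{align*}
\phi(a,M)&=\bigl(a_0+Ba,\ N_0+u_0(a_0+Ba)^\tp+DMB^\tp\bigr),\\
\phi(u,N)&=\bigl(u_0+Du,\ N_0+D(NB^\tp-ua_0^\tp)\bigr).
\end{align*}
This map is injective, because $B$ and $D$ have rank $m$.

Suppose that $(a,M)<(u,N)$, that is, $M-N=ua^\tp$. The matrix of $\phi(a,M)$ minus the
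matrix of $\phi(u,N)$ equals
\[
u_0(a_0+Ba)^\tp+Dua^\tp B^\tp+Dua_0^\tp=(u_0+Du)(a_0+Ba)^\tp.
\]
Hence $\phi(a,M)<\phi(u,N)$ in $H_{k,l}$. By \eqref{eq:T} we have $\phi(u,N)\in\cT$, and by
\eqref{eq:S} the first entry of $\phi(a,M)$ lies in $S$. So this pair belongs to $\cE$.
\qed

\subsection{Proof of Proposition~\ref{prop:pairs}}

In each case we assume that $\rho_{ij}(\cF)\ge\delta$ and find a copy of $P$ in $\cF$.

(a) For an $(i+1)$-dimensional subspace $B$, let $\alpha(B)$ be the proportion of the
hyperplanes of $B$ that lie in $\cF$, and let $\beta(B)$ be the proportion of the
$j$-dimensional subspaces containing $B$ that lie in $\cF$. Given $X_{i+1}=B$, the spaces
$X_i$ and $X_j$ are independent and uniform on these two sets. Thus
\[
\rho_{ij}(\cF)=\E\bigl[\alpha(X_{i+1})\beta(X_{i+1})\bigr],
\]
and some $B$ satisfies $\alpha(B)\ge\delta$ and $\beta(B)\ge\delta$. The two sets have
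$\qbinom{i+1}i$ and $\qbinom{n-i-1}{j-i-1}$ members, and by \eqref{eq:size} both numbers are
at least $q^{n_0}$. Choose $n_0$ with $\delta q^{n_0}\ge|P|$. Then we can send the minimal
elements of $P$ to distinct members of $\cF$ in the first set, and the other elements to
distinct members of $\cF$ in the second. Since $P$ has height two, this is a copy of $P$.

(b) By Lemmas~\ref{lem:chart} and~\ref{lem:union}(i), there is $m\ge1$ such that $H_{m,m}$
contains $P$. Take $k$ and $l$ from Proposition~\ref{prop:density}, and let
$n_0\ge\max\{k,l\}$. Then $H_{i,n-i-1}$ contains $H_{k,l}$. By Lemma~\ref{lem:chart}, there
is therefore a copy $\psi$ of $H_{k,l}$ in $V_n$ with the lower elements in level $i$ and
the upper elements in level $i+1$.

For $g\in GL(V_n)$, let $\cE_g$ be the set of comparable pairs $(x,y)$ of $H_{k,l}$ such
that both $g\psi(x)$ and $g\psi(y)$ lie in $\cF$. The group $GL(V_n)$ acts transitively on
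the comparable pairs between levels $i$ and $i+1$. So, for uniformly random $g$, each pair
$(x,y)$ lies in $\cE_g$ with probability $\rho_{i,i+1}(\cF)\ge\delta$. Fix $g$ such that
$\cE_g$ consists of a proportion at least $\delta$ of the comparable pairs, and let $\phi$
be given by Proposition~\ref{prop:density} for $\cE_g$. Every element of $H_{m,m}$ belongs
to a comparable pair, so $x\mapsto g\psi(\phi(x))$ is a copy of $H_{m,m}$ in $\cF$. Hence
$\cF$ contains $P$.
\qed

\subsection{Proof of Proposition~\ref{prop:large}}

Write $n=2k+1$. Fix a $k$-dimensional subspace $Y\le V_n$ and a vector $z\notin Y$, and let
\[
\cU=\{F\le V_n:z\in F+Y\}.
\]
Every subspace containing a member of $\cU$ lies in $\cU$. Put $\cF=\cA\cup\cC$, where
\[
\cA=\{X\notin\cU:\dim X=k\},\qquad\cC=\{C\in\cU:\dim C=k+1\}.
\]
The proposition follows from the next two claims.

\begin{claim}\label{claim:size}
We have $|\cF|\ge(1+c_q)\qbinom nk$.
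\end{claim}

\begin{proof}
Let $(X,C)$ be a uniformly random comparable pair between levels $k$ and $k+1$. Both levels
have size $\qbinom nk$, and $X\in\cU$ implies $C\in\cU$. Therefore
\[
|\cF|\Big/\qbinom nk=\Prob[X\notin\cU]+\Prob[C\in\cU]=1+\Prob[X\in\cA\text{ and }C\in\cC].
\]
The family $\cO(Y,z)$ is a subfamily of $\cF$, and by Lemma~\ref{lem:chart} it has
$q^{k^2+2k}$ comparable pairs. By \eqref{eq:size}, the total number of comparable pairs
between the two levels is
\[
\qbinom n{k+1}\frac{q^{k+1}-1}{q-1}\le\gamma_q^{-1}q^{k(k+1)}\cdot\frac{q^k}{1-q^{-1}}
=c_q^{-1}q^{k^2+2k}.
\]
So the last probability is at least $c_q$.
\end{proof}

\begin{claim}\label{claim:affine}
The poset $\cF$ is $q$-affine.
\end{claim}

\begin{proof}
Define the type of $F\in\cF$ to be the pair $(F\cap Y,\ F+\langle z\rangle+Y)$. We first
check that comparable members have the same type. Let $X<C$ with $X\in\cA$ and $C\in\cC$.
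The vector $z$ lies in $C+Y$ but not in $X+Y$, and $\dim C=\dim X+1$. Hence
\[
C+Y=X+\langle z\rangle+Y,\qquad\dim(C+Y)=\dim(X+Y)+1.
\]
The second equality gives $\dim(C\cap Y)=\dim(X\cap Y)$, so $C\cap Y=X\cap Y$. Together with
the first, this shows that the types agree.

Now fix a type $(I,S)$ that occurs, and use a bar for images in $S/I$. A member $X\in\cA$ of
this type satisfies $X\cap Y=I$, $z\notin X+Y$, and $X+\langle z\rangle+Y=S$. A member
$C\in\cC$ of this type satisfies $C\cap Y=I$ and $C+Y=S$. Thus
\[
\overline X\oplus\langle\overline z\rangle\oplus\overline Y=S/I,\qquad
\overline C\oplus\overline Y=S/I.
\]
So $F\mapsto F/I$ is a copy of the subfamily of type $(I,S)$ in the family
$\cO(\overline Y,\overline z)$ of subspaces of $S/I$. We have split $\cF$ into $q$-affine
parts with no relations between them, and Lemma~\ref{lem:union}(ii) finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:false}}

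Write $P=P_{m,e}$. This poset has height $e+1$ and lies in $e+1$ consecutive levels, so
$e_q(P)=e$. Put $k=\lfloor(n-e)/2\rfloor\ge1$. The $e$ middle levels are $k+1,\ldots,k+e$.
The $e+1$ middle levels are obtained by adding level $k$ if $n-e$ is even, and level
$k+e+1=n-k$ if $n-e$ is odd. In both cases,
\begin{equation}\label{eq:next}
\Sigma_q(n,e+1)-\Sigma_q(n,e)=\qbinom nk.
\end{equation}

\begin{claim}\label{claim:rigid}
For every copy of $P$ in the levels $k,\ldots,k+e$ there are subspaces $K<K'$, with
$\dim K=k-1$ and $\dim K'/K=m$, such that the copy uses every $k$-dimensional subspace
between $K$ and $K'$.
\end{claim}

\begin{proof}
Every element of $P$ lies in a chain with $e+1$ elements. So the elements of dimension $j$
go to level $k+j-1$. Call the elements of dimensions one and two points and lines, and
denote their images by $X_p$ and $C_L$. If $p$ and $p'$ are distinct points on a line $L$,
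then $X_p+X_{p'}=C_L$. Hence Lemma~\ref{lem:triangle} applies to the images of any three
noncollinear points.

Since $m\ge3$, we can fix noncollinear points $p_1,p_2,p_3$. Let $K$ be the common value of
the intersections $X_{p_i}\cap X_{p_j}$ for $i\ne j$. No point lies on all three lines
$p_ip_j$. So every point $p$ forms a noncollinear triple with two of $p_1,p_2,p_3$, and
Lemma~\ref{lem:triangle} gives $K\le X_p$.

The spaces $X_p/K$ are distinct and one-dimensional. For each line $L$, the $q+1$ spaces
$X_p/K$ with $p\le L$ lie in the two-dimensional space $C_L/K$, and therefore cover it. It
follows that the union of all the spaces $X_p/K$ is a subspace $K'/K$. This union has $q^m$
vectors, so $\dim K'/K=m$. Each of its one-dimensional subspaces is some $X_p/K$.
\end{proof}

Let $\omega:\bigwedge^kV_n\to\F_q^{m-1}$ be a linear map, and let $\cA_\omega$ consist of
the $k$-dimensional subspaces $\langle x_1,\ldots,x_k\rangle$ with
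$\omega(x_1\wedge\cdots\wedge x_k)\ne0$. This condition does not depend on the choice of
basis. For uniformly random $\omega$, each $k$-dimensional subspace satisfies it with
probability $1-q^{1-m}$. So we can fix $\omega$ with
\[
|\cA_\omega|\ge(1-q^{1-m})\qbinom nk.
\]
Let $\cF$ be the union of $\cA_\omega$ and the levels $k+1,\ldots,k+e$.

Suppose that $\cF$ contains $P$. Take $K$ and $K'$ from Claim~\ref{claim:rigid}, and let
$x_1,\ldots,x_{k-1}$ be a basis of $K$. Then
\[
v+K\mapsto\omega(x_1\wedge\cdots\wedge x_{k-1}\wedge v)
\]
is a well-defined linear map from the $m$-dimensional space $K'/K$ to $\F_q^{m-1}$. It
vanishes at $v+K$ for some $v\in K'\setminus K$. The subspace $K+\langle v\rangle$ is used
by the copy but is not in $\cA_\omega$, a contradiction.

Thus $\cF$ is $P$-free, and \eqref{eq:next} gives the stated inequality. Finally,
$|k-n/2|\le(e+1)/2$ and $\Sigma_q(n,e)\le e\,\Sigma_q(n,1)$. So \eqref{eq:ratio} yields
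\[
\frac{\La_q(n,P)}{\Sigma_q(n,e)}\ge1+\frac{(1-q^{1-m})\,\gamma_q}{e\,q^{(e+1)^2/4}}
\]
for all $n\ge e+2$, which proves the last assertion.
\qed

\end{document}
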